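# First-Order Melting in Integer-Valued Membrane Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two dimensions, the integer-valued membrane model is dual to a crystal with dislocations and disclinations. It has been debated since the 1980s whether such models melt through a hexatic phase or in a single first-order step. We prove that the second scenario occurs, and that it can occur for a purely quadratic energy. We treat two translation-invariant models of finite range: the membrane with a large fixed cost for each site at which it bends, and a harmonic stack of membranes. In each there is one critical inverse temperature $\beta_c$, with positive latent heat. Covariances decay exponentially for every $\beta\ge\beta_c$, while the variance in a box of side $L$ is of order $L^2$ for every $\beta<\beta_c$. The proof also gives a periodic, uniformly elliptic discrete Gaussian model whose roughening transition is of first order.

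## 1. Introduction

The integer-valued membrane model (IVMM) on $\Lambda_L=[-L,L]^2\cap\mathbb Z^2$ gives to a function $m:\mathbb Z^2\to\mathbb Z$ vanishing outside $\Lambda_L$ the weight
$$\exp\Big[-\frac\beta2\sum_x(\Delta m(x))^2\Big].$$
Cipriani, Dan and Hazra [CDH] recently proved that the variance of $m(0)$ is of order $L^2$ when $\beta$ is small. In this article we ask how that phase ends.

The question goes back to Nelson [N], who introduced the model under the name *Laplacian roughening* as a dual description of two-dimensional melting. The duality reverses the temperature. A variance of order $L^2$ corresponds to the solid, a variance of order $\log L$ to the hexatic, and a bounded variance to the liquid.

The theory of Kosterlitz, Thouless, Halperin, Nelson and Young [KT, NH, Y] predicts two continuous transitions with the hexatic between them. Chui [C] and Kleinert [K] argued instead for a single first-order transition. Simulations of Laplacian roughening have reported two transitions [SSC], one first-order transition [JT, JK] and one continuous transition [RCMS].

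We establish the first-order scenario at all temperatures in the following settings.

1. Add to the membrane energy a cost $J$ for each site around which $m$ is not affine. For large $J$ there is a point $\beta_c$, with latent heat at least $J/2$ per site, such that
$$\mathbb E[m(0)^2]\asymp L^2\quad(\beta<\beta_c),\qquad |\mathbb E[m(x)m(y)]|\le Ce^{-|x-y|}\quad(\beta\ge\beta_c)$$
(Theorem 2.4). There is therefore no hexatic phase.
2. The same behaviour occurs for a stack of integer-valued membranes with a quadratic Hamiltonian (Theorem 2.5). Anharmonicity is thus not needed for first-order melting.
3. There is a periodic operator $A$ of finite range, with $c(-\Delta)\le A\le C(-\Delta)$, whose integer-valued Gaussian field roughens by a first-order transition (Corollary 2.6).

The last statement should be compared with [O], where Kosterlitz–Thouless universality is established for discrete Gaussian models with finite square-symmetric interaction sets. A Kosterlitz–Thouless transition has no latent heat, so that picture does not extend to all periodic elliptic quadratic forms.

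We do not determine the order of the transition at $J=0$, which is the model of [CDH]. Our results need a large parameter, and the couplings in the stack are specially chosen.

First-order transitions driven by entropy are known for Potts models with many states [KS, LMMRS], diluted and nonlinear $O(n)$ models [CSZ, ES], and non-convex gradient fields [BK]. The mechanism here is of the same kind. The proofs for continuous spins use reflection positivity, which is not available in its usual form for the membrane energy. Moreover, phase coexistence alone does not exclude a hexatic phase: one must show that the variance is of order $L^2$ immediately beyond the transition.

The proof has three main ideas. First, in a random-cluster representation, a dimension count shows that a boundary between rigid and flexible regions removes a positive number of degrees of freedom per unit length. Second, the flexible phase is massless, so we replace the expansions of Pirogov–Sinai theory [Z] by a Ginibre-type inequality. It shows that any phase of density at least $1/3$ is stable. Third, rare rigid inclusions reduce the variance by no more than a fixed change of temperature and a constant factor. This lets us apply the high-temperature theorem of [CDH] all the way to $\beta_c$. The third step is in the spirit of the dilution inequalities of [DG, DEG].

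*Structure of the paper.* Section 2 contains the definitions and results. Section 3 reduces them to one theorem, which is proved in Section 4. Appendix A contains the correlation inequalities and the estimate on rigid inclusions.

## 2. Main results

We treat the membrane case $r=2$ and the gradient case $r=1$ together. Distances are in the $\ell^\infty$ norm.

Let $Dm(x)\in\mathbb Z^n$ list all differences of $m$ of order $r$ which fit in the square $x+\Lambda_1$.

- For $r=2$ there are six pure and four mixed second differences, so $n=10$. We give their squares the weights $1/3$ and $1/2$ respectively.
- For $r=1$ there are $n=12$ edge differences, whose squares have weight $1/6$.

With the resulting Euclidean norm, the Hessian identity [CDH, Lemma 3.6] and its analogue for $r=1$ read
$$\sum_x|Dm(x)|^2=\langle m,(-\Delta)^rm\rangle .$$
Put $\psi_2(L)=L^2$ and $\psi_1(L)=\log(L+1)$.

**Definition 2.1 (Membrane with kink energy).** For $m:\mathbb Z^2\to\mathbb Z$ vanishing outside $\Lambda_L$, let
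$$H(m)=\tfrac12\langle m,(-\Delta)^rm\rangle+J\,\#\{x:Dm(x)\ne0\}.$$

**Definition 2.2 (Harmonic stack).** Let $N$ be prime and $\mathcal T=\{0,\frac1N,\dots,\frac{N-1}N\}^n$. The stack consists of an integer-valued field $m$, vanishing outside $\Lambda_L$, and integer-valued fields $(m_t)_{t\in\mathcal T}$, vanishing outside $\Lambda_{L+1}$. Its Hamiltonian is
$$H=\tfrac12\langle m,(-\Delta)^rm\rangle+\frac J2\sum_x\sum_{t\in\mathcal T}\big(m_t(x)-m(x)-t\cdot Dm(x)\big)^2 .$$

For $r=2$ this quadratic form is comparable to the usual energy of coupled layers,
$$\|\Delta m\|_2^2+\sum_t\big(\|\Delta m_t\|_2^2+\|m_t-m\|_2^2\big).$$
It is unchanged when the same affine function is added to every layer.

In either model, $\mathbb P_{\beta,L}$ is the law with weight $e^{-\beta H}$ and $Z_{\beta,L}$ is its partition function.

**Definition 2.3.** A model has a *single first-order transition* at $\beta_c\in(0,\infty)$ if there are $c,C>0$, independent of $\beta$ and $L$, such that the following hold.

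(a) For all $\beta\ge\beta_c$ and all $L,x,y$, we have $|\mathbb E_{\beta,L}[m(x)m(y)]|\le Ce^{-|x-y|}$.

(b) For every $\beta<\beta_c$ and all sufficiently large $L$, depending on $\beta$,
$$c\,\psi_r(L)\le \mathbb E_{\beta,L}[m(0)^2]\le \frac C\beta\,\psi_r(L).$$

(c) The limit $\lim_L|\Lambda_L|^{-1}\log Z_{\beta,L}$ exists, and its one-sided derivatives at $\beta_c$ differ. Their difference is the *latent heat*.

**Theorem 2.4.** *Let $r\in\{1,2\}$. For all sufficiently large $J$, the model of Definition 2.1 has a single first-order transition. The latent heat is at least $J/2$, and*
$$\beta_c=\frac{\log J-\log\log J+O(1)}{2J}.$$

*Quadratic Hamiltonians.* In the next two results, the integer constraint is the only source of nonlinearity.

**Theorem 2.5.** *Let $r\in\{1,2\}$. For every sufficiently large prime $N$ there is $J>0$ such that the harmonic stack has a single first-order transition.*

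**Corollary 2.6.** *For $r\in\{1,2\}$ there are $\beta_c>0$ and a symmetric, periodic operator $A\ge0$ of finite range on $\mathbb Z^2$, annihilating constants, with the following property. Give to $\varphi:\mathbb Z^2\to\mathbb Z$, vanishing outside $\Lambda_L$, the weight $\exp[-\frac\beta2\langle\varphi,A\varphi\rangle]$. Then the variance of $\varphi(0)$ is of order $\psi_r(L)$ for $\beta<\beta_c$ and bounded for $\beta\ge\beta_c$, and the latent heat at $\beta_c$ is positive. For $r=1$ one has $c(-\Delta)\le A\le C(-\Delta)$.*

We use the following known result.

**Theorem 2.7 ([CDH, Theorem 2.8] for $r=2$; [FS] for $r=1$, see also [W, DEG]).** *Take $J=0$ in Definition 2.1. Then $\mathbb E_{\beta,L}[m(0)^2]\le C\psi_r(L)/\beta$ for all $\beta$ and $L\ge1$. For every sufficiently small $\beta$ there is $c>0$ such that $\mathbb E_{\beta,L}[m(0)^2]\ge c\,\psi_r(L)$ for all $L\ge1$.*

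## 3. Proof of the main results using Theorem 3.1

**Theorem 3.1.** *There are absolute constants $B\ge1$ and $\varepsilon_0\in(0,B^{-2})$ with the following property. Let $K$ be a subgroup of $\mathbb Z^n$, and let $v:(0,\infty)\to(0,1)$ be $C^1$ with $v'<0$. Suppose that some $\beta_1\le\varepsilon_0$ satisfies*
$$v(\beta_1)=B\sqrt{\beta_1},\qquad \sum_{h\in K\setminus\{0\}}e^{-\beta_1|h|^2/2}\le\varepsilon_0. \tag{3.1}$$
*Consider the model on $\Lambda_L$ with weight $\prod_xw(Dm(x))$, where*
$$w(h)=e^{-\beta|h|^2/2}\big(v(\beta)+(1-v(\beta))\mathbf 1_K(h)\big).$$
*It has a single first-order transition. Moreover, $B^{-1}\le v(\beta_c)/\sqrt{\beta_c}\le B$, and the latent heat is at least $|v'(\beta_c)|/(2v(\beta_c))$.*

*Proof of Theorem 2.4.* Take $K=\{0\}$ and $v(\beta)=e^{-\beta J}$. The solution of $e^{-\beta_1J}=B\sqrt{\beta_1}$ tends to zero as $J\to\infty$, so Theorem 3.1 applies. It gives $2J\beta_c=\log(1/\beta_c)+O(1)$, which implies the stated asymptotics. ∎

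*Proof of Theorem 2.5.* Let $\theta_b(s)=\sum_{j\in\mathbb Z}e^{-b(j-s)^2/2}$. Summing over the $m_t(x)$ produces the factor $\prod_t\theta_{\beta J}(t\cdot h)$ at each $x\in\Lambda_{L+1}$, where $h=Dm(x)$.

Take $K=N\mathbb Z^n$. If $h\in K$, then every $t\cdot h$ is an integer. If $h\notin K$, then, since $N$ is prime, $t\cdot h$ takes each value $j/N$ modulo $1$ exactly $N^{n-1}$ times. This is the constant-weight property of the simplex code. Apart from the factor $\theta_{\beta J}(0)^{|\mathcal T|}$ per site, which is smooth in $\beta$, the marginal weight of $m$ is therefore that of Theorem 3.1, with
$$v(\beta)=\lambda(\beta J),\qquad \lambda(b)=\prod_{j=1}^{N-1}\Big(\frac{\theta_b(j/N)}{\theta_b(0)}\Big)^{N^{n-1}}.$$

Poisson summation and Jacobi's triple product give
$$\frac{\theta_b(s)}{\theta_b(0)}=\prod_{i\ge1}\Big(1-\frac{4z^{2i-1}\sin^2(\pi s)}{(1+z^{2i-1})^2}\Big),\qquad z=e^{-2\pi^2/b}.$$
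Hence $\lambda'<0$ and $\lambda(0+)=1$. The definition of $\theta_b$ gives $\lambda(\infty)=0$. Set $\beta_1=\varepsilon_0$. The second condition in (3.1) holds for large $N$, and we then choose $J$ to satisfy the first. ∎

*Proof of Corollary 2.6.* Add layers with $t=0$ until the stack has $\ell^2$ layers for some integer $\ell$. This does not change the law of $m$. Write the $\ell^2$ heights at $x$ on the block $\ell x+\{0,\dots,\ell-1\}^2$, with $m(x)$ at $\ell x$. This defines $\varphi$, and $H=\frac12\langle\varphi,A\varphi\rangle$ defines $A$.

The configurations of $\varphi$ in $\Lambda_L$ contain, and are contained in, those of the stack in boxes of radius $L/\ell+O(1)$. The variance and the partition function are monotone under these inclusions, the former by Lemma A.1. The conclusions follow from Theorem 2.5. For $r=1$, both $H$ and $\langle\varphi,-\Delta\varphi\rangle$ are comparable to $\langle m,-\Delta m\rangle+\sum_t\|m_t-m\|_2^2$. ∎

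## 4. Proof of Theorem 3.1

In this section $C$ and $c$ are absolute constants, which may change from line to line. We often omit $\beta$ from the notation.

### 4.1. Open sites and contours

*Geometry.* Two sites are adjacent if their $\ell^\infty$ distance is one, and connectedness refers to this relation. Put
$$X^+=X+\Lambda_1,\qquad X^-=\{x:x+\Lambda_1\subset X\},\qquad \partial X=X\setminus X^-,$$
and define the collar $\operatorname{col}X=\{x\in X:\operatorname{dist}(x,X^c)\le3\}$. The *row order* compares second coordinates first, and then first coordinates.

A *region* is a finite non-empty connected set with connected complement. The *filling* of a finite connected set is its union with the finite components of its complement, and is a region. For finite $X$, let $\widehat X$ be the union of the fillings of its components.

Let $\mathcal A$ be the space of real polynomials of degree less than $r$. Let $T=\{0,e_1,e_2\}$ if $r=2$ and $T=\{0\}$ if $r=1$, and put $a=|T|=\dim\mathcal A$. We use two facts.

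**(G1)** If $X$ is connected and $V$ is a component of $X^c$, then $\partial V$ is connected. This follows from [T, Lemma 2], since triangles generate the cycle space of our graph.

**(G2)** An element of $\mathcal A$ is determined by its values on a translate of $T$, and is integer-valued if these are integers. Consequently, for connected $X$, we have $Dm=0$ on $X$ if and only if $m$ agrees on $X^+$ with one element of $\mathcal A$.

*Environments.* Put
$$q=\beta^{-1/2},\qquad g(h)=e^{-|h|^2/(2q^2)},\qquad \eta=\sum_{h\in K\setminus\{0\}}g(h),\qquad \delta=\mathbf 1_{\{0\}},$$
and split $w=w_0+w_1$, where
$$w_0=(1-v)\,g\,\mathbf 1_K,\qquad w_1=v\,g.$$

An *environment* $\mathcal E$ assigns to each site one of the weights $w,w_0,w_1,g,\delta$, with $\delta$ at all but finitely many sites. Let $Z(\mathcal E)=\sum_m\prod_x\mathcal E_x(Dm(x))$, summed over finitely supported integer functions, and let $\mathbb P_{\mathcal E}$ be the corresponding law. We write $Z(\mathcal E;M)$ for the sum restricted to $m\in M$, and $\mathcal E[X]$ for $\mathcal E$ with its weights on $X$ replaced by $\delta$.

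Let $Z(X)$ be the partition function with $w$ on $X$ and $\delta$ elsewhere. By (G2), $Z_{\beta,L}=Z(\Lambda_{L+1})$.

A *stiffening* multiplies the weight by factors $e^{-Q}$, with $Q\ge0$ a quadratic form, or $s+s'\mathbf 1_M$, with $M$ a subgroup and $s,s'\ge0$. Examples are increasing $\beta$, shrinking the box, and moving one site along the chain
$$w_1\to w\to w_0\to\delta .$$
By Lemma A.1(a), a stiffening increases the probability of every subgroup and decreases the variance of every linear functional. By Lemma A.1(b), for finite $X$,
$$Z(\mathcal E;\,Dm=y\text{ on }X)\le Z(\mathcal E[X])\prod_{x\in X}\mathcal E_x(y_x). \tag{4.1}$$

*Open sites.* Extend $\mathbb P_L$ to pairs $(m,\omega)$, with $\omega\in\{0,1\}^{\Lambda_{L+1}}$ and weight $\prod_xw_{\omega_x}(Dm(x))$. A site is *open* if $\omega_x=1$ and *closed* otherwise. Sites outside $\Lambda_{L+1}$ are closed and carry $\delta$.

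Conditionally on the states of any set of other sites, $x\in\Lambda_{L+1}$ is open with probability
$$\Big(1+\frac{1-v}v\,\mathbb P_{\mathcal E}(Dm(x)\in K)\Big)^{-1}\ \ge\ v, \tag{4.2}$$
where $\mathcal E$ is the conditioned environment with $w_1$ at $x$. It follows that $\mathbb P_L(X\text{ open})$ and $\mathbb P_L(Dm=0\text{ on }X)$ are monotone in the domain. Their limits, denoted by $\mathbb P_\infty$, exist and are translation invariant. Set
$$\rho_0=\mathbb P_\infty(Dm(0)=0),\qquad \rho_1=\mathbb P_\infty(0\text{ open}).$$
A closed site has $Dm\in K$, so (4.1) gives
$$1-\rho_1\le\lim_L\mathbb P_L(Dm(0)\in K)\le(1+\eta)\rho_0. \tag{4.3}$$

*Contours.* A site $x$ is *$\sigma$-correct* if $\omega\equiv\sigma$ on $x+\Lambda_2$. A *contour* $\gamma$ is a component $\Gamma$ of the set of incorrect sites, together with $\omega|_\Gamma$. There are at most $C^j$ possible contours of size $j$ through a given site.

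Let $V_0,V_1,\dots$ be the components of $\Gamma^c$, with $V_0$ infinite. The others are regions, called the *interiors*. By (G1), all sites of $\partial V_i$ are $\sigma_i$-correct for a single value $\sigma_i$, the *type* of $V_i$. The event that $\gamma$ is a contour prescribes exactly the states on $\Gamma\cup\bigcup_i\operatorname{col}V_i$. Let $W(\gamma)$ be the union of $\Gamma$ and its interiors of type 1.

A contour contained in a region $V$ is *outer in $V$* if it does not lie in the filling of another contour contained in $V$.

**(G3)** If all sites of $\partial V$ are $\sigma$-correct, then so are all sites of $V$ outside the fillings of the outer contours.

To see this, join such a site to $\partial V$ by a path in $V$. Replace each passage through a filling $U$ by a path in $\partial(U^c)$, using (G1). The new path consists of correct sites, and adjacent correct sites have the same type.

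Define a family $\mathcal G$ recursively. It contains the outer contours in $\Lambda_{L+4}$, and the outer contours in each type-0 interior of a member of $\mathcal G$. By (G3), all its members have $\sigma_0=0$. The sets $W(\gamma)$, $\gamma\in\mathcal G$, are disjoint and cover the open sites.

### 4.2. Proof of Theorem 3.1 using Propositions 4.1–4.3

**Proposition 4.1.** *The limit $p=\lim_L|\Lambda_L|^{-1}\log Z(\Lambda_L)$ exists. There is an absolute constant $C_0\ge1$ such that, whenever $q\ge1$,*
$$\rho_1\le C_0\,vq,\qquad \rho_0\le C_0/(vq).$$

We fix $B=4C_0$. In the next two propositions we assume $vq\le B$ and $\eta\le1$.

**Proposition 4.2.** *Let $\pi>0$, let $q$ be large in terms of $\pi$, and suppose that $\rho_\sigma\ge1/3$. Let $V$ be a region with $V\setminus\operatorname{col}V\subset\Lambda_{L+1}$. Condition $\mathbb P_L$ on any states outside $V\setminus\operatorname{col}V$ which make every site of $\partial V$ $\sigma$-correct. Then the union $\Xi$ of the outer contours in $V$ is stochastically dominated by Bernoulli site percolation of density $\pi$.*

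**Proposition 4.3.** *Let $\varepsilon>0$ and let $q$ be large in terms of $\varepsilon$. For distinct contours $\gamma_1,\dots,\gamma_j$,*
$$\mathbb P_L(\gamma_1,\dots,\gamma_j\in\mathcal G)\le q^{CL}\prod_i\varepsilon^{|\Gamma_i|}.$$

We also need the following lemma, proved in Appendix A.3. For a box $Q=x+\Lambda_k$ and a finite set $\xi$, let $\Phi_b(\xi)$ be the variance of $m(x)$ under the weight $\exp[-\frac b2\sum_y|Dm(y)|^2]$, restricted to integer functions supported in $Q$ with $Dm=0$ on $\xi$. It is non-increasing in $b$ and in $\xi$.

**Lemma 4.4 (Rigid inclusions).** *For every $b>0$ and all sufficiently small $\pi$, depending only on $b$, the following holds. If $\xi$ is Bernoulli percolation of density $\pi$ on a finite set containing $Q^+$, then*
$$\mathbb E\,\Phi_b(\widehat\xi)\ge\tfrac12\Phi_{2b}(\varnothing).$$

*Proof of Theorem 3.1.* Fix $b$ so that the lower bound of Theorem 2.7 holds at $2b$. Then fix small absolute constants $\pi$ and $\varepsilon$, and finally a small $\varepsilon_0$. Put $\beta_2=B^4\beta_1$. Throughout $[\beta_1,\beta_2]$ we have $\beta\le b$, $vq\le B$ and $\eta\le\varepsilon_0$, and $q$ is as large as we wish.

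*Step 1: the transition point.* By Proposition 4.1, $\rho_0\le1/4$ at $\beta_1$ and $\rho_1\le1/4$ at $\beta_2$. By (4.3), $\rho_0<1/3$ implies $\rho_1>1/3$. Hence $\rho_0\ge1/3$ at $\beta_2$.

The function $\rho_0(\beta)$ is an infimum of continuous non-decreasing functions, so it is non-decreasing and right-continuous. There is therefore $\beta_c\in(\beta_1,\beta_2]$ such that
$$\rho_0(\beta_c)\ge\tfrac13,\qquad \rho_0(\beta)<\tfrac13<\rho_1(\beta)\quad\text{for }\beta_1\le\beta<\beta_c. \tag{4.4}$$
Proposition 4.1 and continuity give $B^{-1}\le vq\le B$ at $\beta_c$.

*Step 2: localisation for $\beta\ge\beta_c$.* The probability (4.2) decreases when other sites are closed or $\beta$ is increased. By Holley's inequality [H], we may couple $\omega$ at $\beta$ below a configuration $\omega'$ at $\beta_c$. We then sample $m$ given $\omega$.

Let $\Xi$ be the union of the outer contours of $\omega'$ in $\Lambda_{L+4}$. All open sites lie in $\widehat\Xi$. Put
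$$Y=\Xi\cup\{x:\omega_x=0,\ Dm(x)\ne0\}.$$
By (4.1), the conditional probability that $Dm\ne0$ at $j$ given closed sites is at most $\eta^j$. Proposition 4.2, with $\sigma=0$, therefore gives $\mathbb P(X\subset Y)\le(\pi+\varepsilon_0)^{|X|}$ for every finite $X$.

Every component $\mathcal C$ of $\{Dm\ne0\}$ lies in the filling of a component of $Y$. Counting connected sets, we obtain for $s\ge0$
$$\mathbb P_L\big(\exists\,\mathcal C:\ x\in\widehat{\mathcal C},\ \operatorname{diam}\mathcal C\ge s\big)\le\sum_{j>s}\big(C(\pi+\varepsilon_0)\big)^j\le10^{-s-1}. \tag{4.5}$$

Fix such a component $\mathcal C$. For each component $V$ of $\mathcal C^c$, (G1) and (G2) show that $m$ agrees on $(\partial V)^+$ with some $\alpha_V\in\mathcal A$. Replace $m$ by $\alpha_V$ on each $V$, and subtract the polynomial belonging to the infinite component. This gives an integer function $m_{\mathcal C}$, supported in $\widehat{\mathcal C}$, with $Dm_{\mathcal C}=\mathbf 1_{\mathcal C}Dm$.

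We have $m=\sum_{\mathcal C}m_{\mathcal C}$, and changing the sign of one summand preserves the weight. Hence
$$\mathbb E_L[m(x)m(y)]=\mathbb E_L\sum_{\mathcal C}m_{\mathcal C}(x)\,m_{\mathcal C}(y).$$
Only components of diameter $s\ge|x-y|$ contribute. They are nested, so there is at most one for each $s$. Summing differences along a row bounds both $|m_{\mathcal C}(x)|$ and $|m_{\mathcal C}(y)|$ by $C(s+1)^2\max_{x+\Lambda_s}|Dm|$.

By (4.1), $\mathbb E_L|Dm(z)|^4\le\sum_h|h|^4e^{-\beta_c|h|^2/2}$. Cauchy–Schwarz and (4.5) now bound the covariance by a constant depending on $\beta_c$ times
$$\sum_{s\ge|x-y|}(s+1)^510^{-s/2}.$$
This proves (a).

*Step 3: the latent heat.* We have
$$-\partial_\beta\log Z_{\beta,L}=\sum_x\Big(\tfrac12\mathbb E_L|Dm(x)|^2+\frac{|v'|}v\,\mathbb P_L(Dm(x)\notin K)\Big).$$
The expectation and the probability are monotone in the domain, non-increasing in $\beta$, and locally uniformly bounded. Thus $-p$ is a primitive of the infinite-volume limit of the summand.

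By (4.3) and (4.4), the limiting probability is at least $3/5$ just below $\beta_c$. By (4.5), it is at most $1/10$ above $\beta_c$. This proves (c) and the bound on the latent heat.

*Step 4: delocalisation for $\beta<\beta_c$.* The weight $w$ is a stiffening of $g$, so the upper bound follows from Theorem 2.7. For the lower bound, monotonicity allows us to assume $\beta\in[\beta_1,\beta_c)$.

We first find a type-1 interior of macroscopic size. Let $N_s$ be the sum of $|\Gamma|$ over the contours $\gamma\in\mathcal G$ with $|\Gamma|\ge s$. Proposition 4.3 gives
$$\mathbb E_Le^{N_s}\le q^{CL}\prod_{\gamma:\ \Gamma\subset\Lambda_{L+4},\ |\Gamma|\ge s}\big(1+(e\varepsilon)^{|\Gamma|}\big).$$
By Jensen's inequality,
$$\mathbb E_LN_s\le CL\log(1/\beta_1)+L^2(C\varepsilon)^s .$$

Let $k\ge1$. Call a site *bad* if there is $\gamma\in\mathcal G$ such that either $|\Gamma|<k$ and the site lies in $W(\gamma)$, or $|\Gamma|\ge k$ and the site is within distance $k+1$ of $\Gamma$. A contour accounts for at most $|\Gamma|^2$ bad sites in the first case and $Ck|\Gamma|$ in the second. The expected number of bad sites is thus at most
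$$C\sum_{s=1}^k\mathbb E_LN_s\le CkL\log(1/\beta_1)+C\varepsilon L^2 .$$
This is at most $L^2/2$ if we take $k=\lfloor cL/\log(1/\beta_1)\rfloor$.

Since $\rho_1>1/3$, the expected number of open sites is at least $L^2$ for large $L$. Every open site lies in some $W(\gamma)$, $\gamma\in\mathcal G$. Hence there is $x\in\Lambda_L$ with the following property: with probability at least $1/18$, the box $Q^+=x+\Lambda_{k+1}$ lies in a type-1 interior $V$ of a contour $\gamma\in\mathcal G$. This contour is unique.

The event $\{\gamma\in\mathcal G\}$ does not depend on the states in $V\setminus\operatorname{col}V$. Condition on all the other states, and apply Proposition 4.2 with $\sigma=1$. By (G3), all sites of $V\setminus\widehat\Xi$ are open.

Given $\omega$, we now stiffen the law of $m$. We require $m=0$ outside $Q$ and $Dm=0$ on $\widehat\Xi$, and we raise $\beta$ to $b$. The variance of $m(x)$ becomes $\Phi_b(\widehat\Xi)$, which is a non-increasing function of $\Xi$. Proposition 4.2, Lemma 4.4 and Theorem 2.7 therefore give
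$$\mathbb E_L[m(x)^2]\ge\tfrac1{36}\Phi_{2b}(\varnothing)\ge c\,\psi_r(k).$$
Finally, $\Lambda_L\subset x+\Lambda_{L'}$ for every $L'\ge2L$, so $\mathbb E_{L'}[m(0)^2]\ge\mathbb E_L[m(x)^2]$. This proves (b). ∎

### 4.3. Partition functions: proof of Proposition 4.1

We assume $q\ge1$ and begin with two elementary bounds. A point of a $d$-dimensional affine subspace $\mathcal V\subset(\mathbb R^n)^X$ is determined by a suitable set of $d$ coordinates. Therefore
$$\sum_{y\in\mathcal V\cap(\mathbb Z^n)^X}\ \prod_{x\in X}g(y_x)\le(Cq)^d. \tag{4.6}$$

Next, let $\mathbb Z^Y$ be the group of integer functions supported in a finite set $Y$, and let $M$ be a subgroup with $M\cap\mathbb Z^Y=\{0\}$. If $\mathcal E_x$ is a multiple of $g$ for all $x\in Y^+$, then
$$Z(\mathcal E;M+\mathbb Z^Y)\ge(cq)^{|Y|}Z(\mathcal E;M). \tag{4.7}$$
Indeed, for $u\in\mathbb Z^Y$, the average weight of $m+u$ and $m-u$ is at least $\exp(-C\|u\|_2^2/q^2)$ times the weight of $m$. It remains to sum over $u$ and $m\in M$.

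For a region $U$, the symbol $\approx$ means equality up to a factor between $C^{-|\partial U|}$ and $C^{|\partial U|}$.

**Lemma 4.5 (Cutting out a region).** *Let $U$ be a region and $R=U^+\setminus U^-$. Let $M$ be the group of functions which agree on $R$ with an element of $\mathcal A$. Then*
$$Z(\mathcal E;M)=Z(\mathcal E[U])\,Z(\mathcal E[U^c]). \tag{4.8}$$
*If $\mathcal E_x$ is a multiple of $g$ for all $x\in\operatorname{col}U\cup\operatorname{col}(U^c)$, then*
$$Z(\mathcal E)\approx q^{|R|-a}\,Z(\mathcal E[U])\,Z(\mathcal E[U^c]). \tag{4.9}$$

*Proof.* The set $R$ is connected by (G1). If $y$ is the first site of $U$, then $R$ contains $T'=y-e_1-e_2+T$.

Suppose that $m=\alpha\in\mathcal A$ on $R$. Let $m'$ equal $\alpha$ on $U$ and $m$ elsewhere, and put $m''=m-m'$. Then $Dm'=\mathbf 1_{U^c}Dm$ and $Dm''=\mathbf 1_UDm$. This is a bijection from $M$ to the pairs with $Dm'=0$ on $U$ and $m''$ supported in $U^-$, which proves (4.8).

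The lower bound in (4.9) is (4.7) with $Y=R\setminus T'$. For the upper bound, let $M'=\{Dm=0\text{ on }R\}$. By (4.1) and (4.6),
$$Z(\mathcal E)\le(Cq)^{|R^+|-a}Z(\mathcal E;M').$$
By (G2) and (4.7) with $Y=R^+\setminus R$,
$$Z(\mathcal E;M)\ge(cq)^{|R^+|-|R|}Z(\mathcal E;M').$$
Combining the two bounds completes the proof. ∎

Let $Z_1(U)$ be $q^{|\partial U|}$ times the partition function with $w_1$ on $\operatorname{col}U$, with $w$ on the rest of $U$, and with $\delta$ outside $U$. The next lemma replaces the usual induction of Pirogov–Sinai theory. It is essential that its constants do not depend on $q$.

**Lemma 4.6.** *For every finite $X$ and every region $U$,*
$$Z(X)\le e^{p|X|},\qquad Z(U\setminus\operatorname{col}U)\ge\rho_0^{C|\partial U|}e^{p|U|}, \tag{4.10}$$
$$(c\rho_1)^{C|\partial U|}e^{p|U|}\le Z_1(U)\le C^{|\partial U|}e^{p|U|}. \tag{4.11}$$

*Proof of Lemma 4.6 and Proposition 4.1.* We apply Lemma A.2 to three set functions.

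*Step 1: closed boundaries.* The ratio $Z(X\cup\{x\})/Z(X)$ is the reciprocal of the probability that $Dm(x)=0$. It increases with $X$, and by (4.1) it lies in $[1,\sum_hw(h)]$. Lemma A.2 shows, for every $q>0$, that $p$ exists and is non-negative. It also gives the first bound in (4.10) and
$$\mathbb P_\infty(Dm=0\text{ on }X)\le e^{-p|X|}. \tag{4.12}$$
By (4.8),
$$\mathbb P_\infty(Dm=0\text{ on }\operatorname{col}U)=Z(U\setminus\operatorname{col}U)\ \mathbb P_\infty(Dm=0\text{ on }U).$$
The left side is at least $\rho_0^{|\operatorname{col}U|}$ by Lemma A.1(a). This proves (4.10).

*Step 2: the Gaussian weight.* Let $\Theta(X)=\sum_{m\in\mathbb Z^X}\prod_xg(Dm(x))$. Again Lemma A.2 applies to $\log\Theta$. Denote its density by $\tau$.

We have $e^\tau\ge\Theta(\{0\})\ge cq$. If all sites of $X$ precede $0$, then for $m\in\mathbb Z^{X\cup\{0\}}$ the vector $Dm(e_1+e_2)$ is $m(0)$ times a fixed non-zero vector. By (4.1), $\Theta(X\cup\{0\})\le Cq\,\Theta(X)$. Thus $cq\le e^\tau\le Cq$.

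We claim that
$$\Theta(U^-)\approx e^{\tau|U^-|}. \tag{4.13}$$
The upper bound is Lemma A.2. For the lower bound, let $\mu_L$ be the law with weight $\prod_xg(Dm(x))$ on $\mathbb Z^{\Lambda_L}$, with $L$ large. By (4.9), Lemma A.1(a) and (G2),
$$\frac{q^{a-|R|}}{\Theta(U^-)}\approx\mu_L(Dm=0\text{ on }U)\le\mu_L(m=0\text{ on }U^+\mid m=0\text{ on }T').$$

Reveal the sites of $U^+\setminus T'$ in row order. Those in the two lowest rows of $U^+$ belong to $R$, and each contributes a factor at most $C/q\le Ce^{-\tau}$, by (4.7). Any other site is conditioned only on sites which precede it, so its factor is at most $e^{-\tau}$ in the limit $L\to\infty$. The limit of the right side is therefore at most $C^{|R|}e^{-\tau(|U^-|+|R|-a)}$. This proves (4.13).

*Step 3: open boundaries.* Put $f=\log v+\tau$, so that $cvq\le e^f\le Cvq$. By (4.2), Lemma A.2 applies to $G(X)=\log\mathbb P_\infty(X\text{ open})$. Denote its density by $\bar G$.

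Let $Y$ be finite with $\operatorname{col}(U^c)\subset Y\subset U^c$. Apply (4.9) to the numerator and denominator of the next probability. The exterior factors cancel, and (4.13) gives
$$\mathbb P_\infty(U\text{ open}\mid Y\cup\operatorname{col}U\text{ open})\approx\frac{q^{|\partial U|}v^{|U|}\Theta(U^-)}{Z_1(U)}\approx\frac{e^{f|U|}}{Z_1(U)}. \tag{4.14}$$

First take $U=\Lambda_\ell$ and $Y=\operatorname{col}(U^c)$. Since $vw\le w_1\le w$, prescribing $O(\ell)$ open sites changes a partition function by a factor $e^{O(\ell)}$, for fixed $v$ and $q$. Letting $\ell\to\infty$ in (4.14), we find
$$\bar G=f-p.$$

Next take any region $U$ and $Y=\Lambda_\ell\setminus U$. The left side of (4.14) is at least $e^{G(\Lambda_\ell)-G(\Lambda_\ell\setminus U)}$, whose limit is at least $e^{\bar G|U|}$. This gives the upper bound in (4.11).

If instead $Y=\operatorname{col}(U^c)$, the left side is at most $e^{\bar G|U|}\rho_1^{-|Y\cup\operatorname{col}U|}$. This gives the lower bound in (4.11).

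Finally, $\rho_1\le e^{\bar G}\le e^f$ because $p\ge0$. Also $\rho_0\le e^{-p}\le e^{-f}$, by (4.12) and $\bar G\le0$. This proves Proposition 4.1. ∎

### 4.4. The cost of a contour: proofs of Propositions 4.2 and 4.3

We assume $vq\le B$, $\eta\le1$ and $q\ge2B$, so that $v\le1/2$.

**Lemma 4.7.** *Let $\gamma$ be a contour and $W=W(\gamma)$. Suppose that $\mathcal E$ has the weights $w_0,w_1$ prescribed by $\gamma$ on $\Gamma\cup\bigcup_i\operatorname{col}V_i$, where $\delta$ is allowed in place of $w_0$. Suppose also that $\mathcal E=w$ on the rest of each type-1 interior. Then*
$$Z(\mathcal E)\le\big(Cq^{-1/100}\big)^{|\Gamma|}\,q^{\sigma_0(|\partial V_0|-a)}\,e^{p|W|}\,Z(\mathcal E[W]).$$

*Proof.* Let $\bar\omega$ equal the labels of $\gamma$ on $\Gamma$, and $\sigma_i$ on each $V_i$. Put
$$\Omega=\{y\in\Gamma^+:\ \bar\omega_y=\bar\omega_{y-e_1}=\bar\omega_{y-e_2}=1\}.$$
Let $X$ be the union of $\Gamma$ and the sets $\partial V_i$ with $\sigma_i=0$. Let $F$ be the set of closed sites of $X$.

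*Step 1: the dimension count.* We claim that the space of restrictions $Dm|_\Gamma$, as $m$ ranges over real functions with $Dm=0$ on $F$, has dimension at most $|\Omega|-a\sigma_0$.

For each $V_i$ of type 0, such an $m$ agrees on $(\partial V_i)^+$ with an element of $\mathcal A$. Extend this element throughout $V_i$. If $\sigma_0=0$, subtract the element belonging to $V_0$. These operations do not change $Dm|_\Gamma$. Afterwards $Dm=0$ wherever $\bar\omega=0$.

Let $Y$ be the union of $\Gamma^+$ and the components of type 0. The function $m|_Y$ has finite support, and we show that it is determined by $m|_\Omega$. Suppose that $m|_\Omega=0$ and $m|_Y\neq0$. Let $y$ be the first site of $Y$ at which $m(y)\ne0$.

Since $y\notin\Omega$, some $x\in\{y,y-e_1,y-e_2\}$ has $\bar\omega_x=0$. Then $x+\Lambda_1\subset Y$ and $Dm(x)=0$. The sites of $x-e_1-e_2+T$ precede $y$, so $m$ vanishes on them. By (G2), it vanishes on $x+\Lambda_1$, which contains $y$. This is a contradiction.

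The functions $m|_Y$ therefore form a space of dimension at most $|\Omega|$. If $\sigma_0=1$, this space contains a copy of $\mathcal A$, which $D$ annihilates. The claim follows.

*Step 2: the size of $\Omega$.* Let $E$ be the number of horizontal and vertical edges whose endpoints have different values of $\bar\omega$. For each $x\in\Gamma$, the square $x+\Lambda_2$ contains such an edge. Hence $E\ge|\Gamma|/25$.

Each row and each column begins and ends in the state $\sigma_0$. Exactly half of these edges therefore have their closed endpoint to the left or below. Their open endpoints lie in $\Gamma^+\setminus\Omega$, and each site serves at most two of them. If $n_1$ is the number of open sites of $\Gamma$, we obtain
$$|\Omega|\le n_1+\sum_{i\ge0}\sigma_i|\partial V_i|-\frac{|\Gamma|}{100}.$$

*Step 3: summation.* Apply (4.1) on $X$. The sum over the values of $Dm$ on $F$ contributes at most $(1+\eta)^{|F|}$. Given those values, Step 1 and (4.6) bound the remaining sum by $v^{n_1}(Cq)^{|\Omega|-a\sigma_0}$.

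Since $\delta\le2w_0$, we have $Z(\mathcal E[X])\le2^{|X|}Z(\mathcal E[\Gamma])$. Using Step 2, $|X|\le9|\Gamma|$ and $vq\le B$, we get
$$Z(\mathcal E)\le\big(Cq^{-1/100}\big)^{|\Gamma|}\,q^{\sum_i\sigma_i|\partial V_i|-a\sigma_0}\,Z(\mathcal E[\Gamma]).$$
By (G2) and (4.8),
$$Z(\mathcal E[\Gamma])=Z(\mathcal E[W])\prod_{i\ge1:\ \sigma_i=1}q^{-|\partial V_i|}Z_1(V_i).$$
The upper bound in (4.11), together with $p\ge0$, completes the proof. ∎

*Proof of Proposition 4.3.* We may assume that the contours have exterior type 0 and that the sets $W_i=W(\gamma_i)$ are disjoint subsets of $\Lambda_{L+4}$. Let $\mathcal E$ prescribe all these contours, and apply Lemma 4.7 to them in turn.

Its hypotheses hold at each stage. The prescriptions of other contours can enter a type-1 interior only within its collar. Also, a set $W_i$ already removed can meet the sites prescribed by another contour only in its type-0 collars.

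By (4.10), the partition function left at the end is at most $\exp[p(|\Lambda_{L+4}|-\sum_i|W_i|)]$. Hence
$$Z(\mathcal E)\le e^{p|\Lambda_{L+4}|}\prod_i\varepsilon^{|\Gamma_i|}.$$
On the other hand, (4.1) gives $\rho_0\ge(Cq)^{-n}$. Applying (4.10) with $U=\Lambda_{L+4}$, we find $Z(\Lambda_{L+1})\ge q^{-CL}e^{p|\Lambda_{L+4}|}$. Dividing proves the proposition. ∎

*Proof of Proposition 4.2.* Write $\mathbb Q$ for the conditioned law.

*Step 1: one contour.* Let $\gamma$ be a possible outer contour, so that $\sigma_0=\sigma$, and put $U=\widehat\Gamma$. Fix states on $U^c$ which are compatible with $\gamma$. Let $\mathcal E$ be the environment which in addition prescribes $\gamma$. Let $\mathcal E'$ be the one which instead prescribes the state $\sigma$ on $\operatorname{col}U$.

Apply Lemma 4.7, and remove the type-0 interiors by (4.8) and (4.10). This gives
$$Z(\mathcal E)\le\big(Cq^{-1/100}\big)^{|\Gamma|}q^{\sigma(|\partial V_0|-a)}e^{p|U|}Z(\mathcal E[U]).$$
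Since $\rho_\sigma\ge1/3$ and $\partial U\subset\Gamma$, we also have
$$Z(\mathcal E')\ge c^{|\Gamma|}q^{\sigma(|\partial V_0|-a)}e^{p|U|}Z(\mathcal E[U]).$$
For $\sigma=0$ this follows from (4.8), (4.10) and $\delta\le2w_0$. For $\sigma=1$ it follows from (4.9) and (4.11), because $|R|=|\partial U|+|\partial V_0|$. With $\zeta=Cq^{-1/100}$, we conclude that
$$\mathbb Q(\gamma\text{ is a contour}\mid\omega|_{U^c})\le\zeta^{|\Gamma|}\,\mathbb Q(\omega\equiv\sigma\text{ on }\operatorname{col}U\mid\omega|_{U^c}). \tag{4.15}$$

*Step 2: independent contours.* List the possible contours in $V$ in non-increasing order of $|\widehat\Gamma|$. Reveal in turn whether each is an outer contour.

Two configurations with the same restriction to $U^c$, one from each event in (4.15), have the same contours outside $U$. Their contours inside $U$, other than $\gamma$, have fillings strictly smaller than $U$. The two configurations therefore give the same answers for all contours listed before $\gamma$.

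Summing (4.15) over $\omega|_{U^c}$, we see that $\gamma$ is outer with conditional probability at most $\zeta^{|\Gamma|}$, whatever the earlier answers. The outer contours are thus dominated by a family in which each $\gamma$ is present independently with probability $\zeta^{|\Gamma|}$.

*Step 3: independent sites.* Take the union of this independent family, and add each site independently with probability $\sqrt\zeta$. Call the result $\Xi'$. For sets $\xi\subset X$, define
$$A=\{\Xi'\cap X=\xi\},\qquad A_\Gamma=\{(\Xi'\cup\Gamma)\cap X=\xi\}.$$
The event $A_\Gamma$ is independent of the presence of $\gamma$ and of the sites added in $\Gamma$. Hence
$$\mathbb P(A,\ \gamma\text{ present})=\zeta^{|\Gamma|}\mathbb P(A_\Gamma),\qquad \mathbb P(A)\ge\zeta^{|\Gamma|/2}\mathbb P(A_\Gamma).$$
For $x\notin X$ it follows that
$$\mathbb P(x\in\Xi'\mid A)\le\sqrt\zeta+\sum_{j\ge1}(C\sqrt\zeta)^j\le\pi$$
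when $q$ is large. Revealing the sites one at a time gives the required domination. ∎

## Appendix A. Correlation inequalities

### A.1. Stiffening

The following lemma uses Ginibre's duplicated variables [G]. For lattice Gaussians and their mixtures, inequalities of this kind appear in [FP, RS, AHPS].

**Lemma A.1.** *Let $\mathcal L$ be a lattice. Let $W:\mathcal L\to[0,\infty)$ be a finite product of factors $e^{-Q}$ and $s+s'\mathbf 1_M$, where $Q\ge0$ is a quadratic form, $M$ is a subgroup and $s,s'\ge0$.*

*(a) Suppose that $W\neq0$ has Gaussian decay. Under the law proportional to $W$, any two real positive-definite functions have non-negative covariance. Either function may be replaced by $-\ell^2$, with $\ell$ linear.*

*(b) For every subgroup $M$ and every $m_0\in\mathcal L$, we have $\sum_{m_0+M}W\le\sum_MW$.*

*Proof.* Write two independent samples as $x+y$ and $x-y$, where $x$ and $y$ lie in the same coset of $\mathcal L$ in $\frac12\mathcal L$. Each coset is symmetric under negation.

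If $F$ is real and positive definite, both kernels $F(x-y)\pm F(x+y)$ are positive semidefinite on each coset. To see this, test $F(x-y)$ against even and odd functions.

The kernel $W(x+y)W(x-y)$ is also positive semidefinite. By Schur's product theorem, it suffices to check each factor. A Gaussian factor gives $e^{-2Q(x)}e^{-2Q(y)}$. A factor of the second kind gives
$$s^2+ss'\big(\mathbf 1_M(x-y)+\mathbf 1_M(x+y)\big)+s'^2\,\mathbf 1_M(x-y)\mathbf 1_M(2x)\mathbf 1_M(2y).$$

The covariance of $F$ and $G$ is a positive multiple of the sum over cosets of
$$\sum_{x,y}\big(F(x-y)-F(x+y)\big)\big(G(x-y)-G(x+y)\big)W(x+y)W(x-y).$$
This is the sum of the entries of a positive-semidefinite kernel, so it is non-negative. Since $-\ell^2=\lim_{t\to0}2(\cos t\ell-1)/t^2$, part (a) follows.

For (b), note that $W$ is positive definite. For finite $A\subset M$, Cauchy–Schwarz gives
$$\sum_{u,u'\in A}W(m_0+u-u')\le\sum_{u,u'\in A}W(u-u')\le|A|\sum_MW .$$
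Divide by $|A|$, let $A$ increase through boxes in a basis of $M$, and apply Fatou's lemma. ∎

Inequality (4.1) is part (b), applied to the product of the weights outside $X$.

### A.2. Set functions with increasing increments

This is the standard chain-rule argument for entropy.

**Lemma A.2.** *Let $G$ be a translation-invariant real function on finite subsets of $\mathbb Z^2$, with $G(\varnothing)=0$. Suppose that $G(X\cup\{x\})-G(X)$, for $x\notin X$, is non-decreasing in $X$. Then $\bar G=\lim_LG(\Lambda_L)/|\Lambda_L|$ exists in $(-\infty,\infty]$. It equals the limit of the increment at $0$ as $X$ increases to the set of sites preceding $0$, or to the set of sites following $0$. Moreover,*
$$|X|\,G(\{0\})\le G(X)\le\bar G|X|\le\lim_L\big(G(\Lambda_L)-G(\Lambda_L\setminus X)\big).$$

*Proof.* Define $\bar G$ as the limiting increment for the preceding sites. Add the sites of $X$ in row order. Each increment lies between $G(\{0\})$ and $\bar G$, which gives the first two inequalities.

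For $X=\Lambda_L$, the increments far from the boundary tend to $\bar G$. This identifies $\bar G$ as the density, and the same argument applies in the reversed order.

For the last inequality, add the sites of $X$ in row order to $\Lambda_L\setminus X$. Each is added to a set containing all its predecessors in $\Lambda_L$. ∎

### A.3. Proof of Lemma 4.4

*Step 1: rare constraints.* We show that $\mathbb E\,\Phi_b(\xi)\ge\Phi_{2b}(\varnothing)$. Let $g_b(h)=e^{-b|h|^2/2}$. By Poisson summation, the Fourier transform of $g_b$ on $\mathbb Z^n$ is bounded below by some $c_b>0$. Thus $g_b-c_b\delta$ is positive definite.

Consider a law on $\mathbb Z^Q$ in which every site has weight $g_b$, $g_{2b}$ or $\delta$, and a given site $y$ has weight $g_b$. Let $\Phi$ be the variance of $m(x)$. Let $\Phi'$ and $\Phi''$ be its values when the weight at $y$ is changed to $g_{2b}$ and to $\delta$ respectively. Both are at most $\Phi$.

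Put $h=Dm(y)$. Lemma A.1(a), applied to $-m(x)^2$ and $(g_b-c_b\delta)(h)$, gives
$$\mathbb E[g_b(h)]\,(\Phi-\Phi')\ge c_b\,\mathbb P(h=0)\,(\Phi-\Phi'').$$
Here $\mathbb E[g_b(h)]\le1$, and $\mathbb P(h=0)\ge1/\sum g_b$ by Lemma A.1(b). If $\pi\le c_b/\sum g_b$, it follows that
$$(1-\pi)\Phi+\pi\Phi''\ge\Phi'.$$
Averaging over the states of the sites of $Q^+$ one at a time proves the claim.

*Step 2: filling the holes.* We show that $\Phi_b(\widehat\xi)=\Phi_b(\xi)$ whenever $x\notin\widehat\xi$. Let $U$ be a maximal filling of a component of $\xi$, so that $\partial U\subset\xi$. Let $m$ be supported in $Q$, with $Dm=0$ on $\xi$. Then $m$ agrees with some $\alpha\in\mathcal A$ on $(\partial U)^+$, and it splits as $m'+m''$ as in Lemma 4.5.

Both parts are supported in $Q$. This is clear if $U^-\subset Q$. Otherwise, start at a site of $U^-\setminus Q$ and follow a coordinate ray leading away from $Q$. The last site $z$ of $U$ on this ray lies in $\partial U$, and $z+\Lambda_1$ misses $Q$. Hence $\alpha=0$, and the two parts are restrictions of $m$.

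The group defining $\Phi_b(\xi)$ is therefore the direct sum of the group defining $\Phi_b(\widehat\xi)$ and of groups supported inside the fillings. The energies of the summands add, and only the first contributes to $m(x)$. This proves the equality.

*Step 3: conclusion.* For small $\pi$, counting connected sets gives $\mathbb P(x\notin\widehat\xi)\ge1/2$. Both $\Phi_b(\xi)$ and $\mathbf 1_{\{x\notin\widehat\xi\}}$ are non-increasing in $\xi$. By Harris's inequality,
$$\mathbb E\,\Phi_b(\widehat\xi)\ge\mathbb E\big[\Phi_b(\xi)\mathbf 1_{\{x\notin\widehat\xi\}}\big]\ge\tfrac12\,\mathbb E\,\Phi_b(\xi)\ge\tfrac12\,\Phi_{2b}(\varnothing).\qquad∎$$

## References

[AHPS] M. Aizenman, M. Harel, R. Peled and J. Shapiro. Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models. arXiv:2110.09498.

[BK] M. Biskup and R. Kotecký. Phase coexistence of gradient Gibbs states. *Probab. Theory Related Fields* 139 (2007).

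[C] S. T. Chui. Grain-boundary theory of melting in two dimensions. *Phys. Rev. B* 28 (1983).

[CDH] A. Cipriani, B. Dan and R. S. Hazra. Localisation and delocalisation of the integer-valued membrane model. arXiv:2610.41925.

[CSZ] L. Chayes, S. Shlosman and V. Zagrebnov. Discontinuity of the magnetization in diluted $O(n)$-models. *J. Stat. Phys.* 98 (2000).

[DEG] P. Dario, D. van Engelenburg and C. Garban. The impact of disorder and non-convex interactions on delocalisation of height functions. arXiv:2604.24743.

[DG] P. Dario and C. Garban. Phase transitions for the XY model in non-uniformly elliptic and Poisson–Voronoi environments. *Comm. Math. Phys.* (2025).

[ES] A. C. D. van Enter and S. Shlosman. First-order transitions for $n$-vector models in two and more dimensions: rigorous proof. *Phys. Rev. Lett.* 89 (2002).

[FP] J. Fröhlich and Y. M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. *Comm. Math. Phys.* 59 (1978).

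[FS] J. Fröhlich and T. Spencer. The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. *Comm. Math. Phys.* 81 (1981).

[G] J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16 (1970).

[H] R. Holley. Remarks on the FKG inequalities. *Comm. Math. Phys.* 36 (1974).

[JK] W. Janke and H. Kleinert. Finite-size scaling study of the Laplacian roughening model. *Phys. Lett. A* 140 (1989).

[JT] W. Janke and D. Toussaint. Laplacian roughening on a triangular lattice. *Phys. Lett. A* 116 (1986).

[K] H. Kleinert. Disclinations and first order transitions in 2D melting. *Phys. Lett. A* 95 (1983).

[KS] R. Kotecký and S. Shlosman. First-order phase transitions in large entropy lattice models. *Comm. Math. Phys.* 83 (1982).

[KT] J. M. Kosterlitz and D. J. Thouless. Ordering, metastability and phase transitions in two-dimensional systems. *J. Phys. C* 6 (1973).

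[LMMRS] L. Laanait, A. Messager, S. Miracle-Solé, J. Ruiz and S. Shlosman. Interfaces in the Potts model I. *Comm. Math. Phys.* 140 (1991).

[N] D. R. Nelson. Laplacian roughening models and two-dimensional melting. *Phys. Rev. B* 26 (1982).

[NH] D. R. Nelson and B. I. Halperin. Dislocation-mediated melting in two dimensions. *Phys. Rev. B* 19 (1979).

[O] OpenAI. BKT universality for height and planar spin fields. Preprint, September 2026.

[RCMS] J. J. Ruiz-Lorenzo, R. Cuerno, E. Moro and A. Sánchez. Phase transition in tensionless surfaces. *Biophys. Chem.* 115 (2005).

[RS] O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. *SIAM J. Discrete Math.* 31 (2017).

[SSC] K. J. Strandburg, S. A. Solla and G. V. Chester. Monte Carlo studies of a Laplacian roughening model for two-dimensional melting. *Phys. Rev. B* 28 (1983).

[T] Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* 141 (2013).

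[W] M. Wirth. Maximum of the integer-valued Gaussian free field. arXiv:1907.08868.

[Y] A. P. Young. Melting and the vector Coulomb gas in two dimensions. *Phys. Rev. B* 19 (1979).

[Z] M. Zahradník. An alternate version of Pirogov–Sinai theory. *Comm. Math. Phys.* 93 (1984).
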